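\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title[The exponent one half]{The exponent one half for a nonlocal transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the C\'ordoba--C\'ordoba--Fontelos equation with dissipation
$\Lambda^\gamma$, for which blow-up is known when $\gamma<1/2$ and global
regularity when $\gamma\ge1$. We show that negative superpositions of Poisson
kernels form an invariant cone, on which the threshold is exactly $1/2$. For
every $1/2\le\gamma<1$, data of arbitrary size in the cone, and all data in an
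$H^2$ neighborhood of it, give global solutions. On the cone we prove, uniformly
in the viscosity, the $C^{1/2}$ estimate and the one-sided estimate conjectured
by Silvestre and Vicol. We deduce that the inviscid solution has a unique
admissible continuation past its blow-up time.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the C\'ordoba--C\'ordoba--Fontelos equation
\begin{equation}\label{eq}
\begin{cases}
\theta_t+u\theta_x=-\kappa\Lambda^\gamma\theta,\quad u=\cH\theta,
\qquad x\in\bR,\ t>0,\\
\theta|_{t=0}=\theta_0.
\end{cases}
\end{equation}
Here $\kappa\ge0$, the operator $\Lambda^\gamma$ has symbol $|\xi|^\gamma$, and
\[
\cH\theta(x)=\frac1\pi\operatorname{PV}\int_{\bR}\frac{\theta(y)}{x-y}\,dy,
\]
so that $u_x=\Lambda\theta$. The maximum principle controls
$\|\theta\|_\infty$, and this norm is critical at $\gamma=1$. We work throughout
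in the supercritical range $0<\gamma<1$.

C\'ordoba, C\'ordoba and Fontelos \cite{CCF} proved blow-up for $\kappa=0$.
Self-similar profiles for this case were constructed in \cite{HQWW}, and
asymptotically self-similar blow-up from $C_c^\infty$ data in \cite{HL}. For
$\kappa>0$, solutions are global if $\gamma\ge1$ \cite{CCF,Dong}, and Li and
Rodrigo \cite{LR08} proved blow-up if $\gamma<1/2$. The later proofs in
\cite{K,SV,LR20} stop at the same exponent. The range $1/2\le\gamma<1$ is listed
as open in \cite{LR20} and again in \cite{Z}. Known results in this range include
small data \cite{Dong}, eventual regularity \cite{Do}, and global regularity
when $\gamma$ is close to $1$ depending on the size of the datum \cite{FM}.

Kiselev \cite{K} conjectured global regularity for $\gamma\ge1/2$. Silvestre and
Vicol \cite{SV} proposed a mechanism for it. They conjectured that the
nonlinearity by itself produces a $C^{1/2}$ bound and a one-sided bound on
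$\Lambda\theta$. They also suggested that the second bound is tied to uniqueness
of inviscid solutions after the singularity. Some restriction on the data is
probably needed, since the unstable profiles computed numerically in \cite{W}
are rougher than $C^{1/2}$ and point to blow-up for some $\gamma>1/2$.

We prove all of these predictions for an infinite dimensional cone of data, with
no restriction on their size. Let $\cC$ be the set of functions
\begin{equation}\label{rep}
\theta(x)=-\int_0^\infty\frac{s}{s^2+x^2}\,dM(s),
\end{equation}
where $M$ is a finite non-negative measure whose support does not contain $0$.
Its elements are even, belong to $L^1\cap H^\infty$, and increase with $|x|$.
Examples are $-A(1+x^2)^{-p}$ with $A>0$ and $1/2<p\le1$, and sums of dilates of
these. (Changing $\theta$ to $-\theta$ gives the sign convention of \cite{SV},
in which the data are positive bumps.)

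\begin{thm}\label{T1}
Let $\kappa>0$.
\begin{enumerate}
\item If $1/2\le\gamma<1$, then for every $\theta_0\in\cC$ the solution of
\eqref{eq} is smooth for all time. Moreover there is an open subset of
$H^2(\bR)$ containing $\cC$ on which all solutions are global.
\item If $0<\gamma<1/2$ and $0\ne\theta_0\in\cC$, then the solution with datum
$A\theta_0$ blows up in finite time for all large $A$.
\end{enumerate}
\end{thm}

The open set in (1) contains non-symmetric, compactly supported data of
arbitrarily large size. Part (2) follows from the method of \cite{LR08} and is
included to show sharpness. Part (1) rests on the first of the following two
estimates, neither of which involves $\kappa$ or $\gamma$.

\begin{thm}\label{T2}
Let $\kappa\ge0$, $0<\gamma<1$ and $\theta_0\in\cC$. As long as the solution is
smooth,
\begin{align}
|\theta(x,t)-\theta(y,t)|&\le\pi\Bigl(\frac{6\|\theta_0\|_\infty}{t}\Bigr)^{1/2}
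|x-y|^{1/2},\label{holder}\\
\Lambda\theta(x,t)&\le 2/t.\label{oleinik}
\end{align}
\end{thm}

For $\kappa=0$, every nonzero solution starting in $\cC$ loses smoothness in
finite time. We call an even function
$\theta\in C([0,\infty);L^2\cap C^{1/4})$ an \emph{admissible solution} if it is
$C^1$ and solves $\theta_t+u\theta_x=0$ in $\{x\ne0,\ t>0\}$, and if
$\Lambda\theta\le L$ in the sense of distributions for some constant $L$.

\begin{thm}\label{T3}
For $0\ne\theta_0\in\cC$ there is exactly one admissible solution $\theta$ with
datum $\theta_0$. For each $\gamma\in[1/2,1)$, the solutions of \eqref{eq}
converge to $\theta$ as $\kappa\to0$, uniformly on $\bR\times[0,T]$ for every
$T$. The solution $\theta$ satisfies \eqref{holder} and \eqref{oleinik} for all
$t>0$, and $\|\theta(t)\|_\infty\to0$ as $t\to\infty$. The exponent $1/2$ is
attained: for a set of times of positive measure,
\[
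\limsup_{x\to0}\,|x|^{-1/2}\bigl(\theta(x,t)-\theta(0,t)\bigr)>0.
\]
\end{thm}

The measure $M$ is the jump of the analytic continuation of $\theta$ across the
imaginary axis. In Section 2 we show that it stays non-negative and find its
equation, which is degenerate parabolic. Section 3 proves \eqref{oleinik} from
an identity of \cite{SV}. Section 4 is the main step, a maximum principle for a
corrected form of $M(s)/\sqrt s$. Theorem \ref{T1} is proved in Section 5 and
Theorem \ref{T3} in Section 6.

Several ingredients have earlier sources. Complex singularities were tracked
for such models in \cite{BLM,LSS}, and shape conditions in the variable $x^2$
are central in \cite{HQWW}. The principal part of the equation for $M$ is the
nonlocal flux model of \cite{BLM,CC}, which reduces to the complex Burgers
equation; see also \cite{Bi}. The use of a first contact with a barrier is in
the spirit of \cite{KNV}. The Wasserstein distance, which we use for
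uniqueness, was applied to the flux model in \cite{CFP}.

\section{An invariant cone}

We use the following consequences of the standard energy method (cf.\
\cite{Dong}). For $\theta_0\in H^2$ there is a unique maximal solution in
$C([0,T_*);H^2)$. Higher regularity propagates, and
\begin{equation}\label{energy}
\frac{d}{dt}\|\theta\|_{H^j}\le
C_j\bigl(\|\theta_x\|_\infty+\|\Lambda\theta\|_\infty\bigr)\|\theta\|_{H^j},
\qquad j\ge2.
\end{equation}
On a time interval depending only on $\|\theta_0\|_{H^2}$, the solution is the
$L^2$ limit of the iterates
\begin{equation}\label{picard}
\partial_t\theta^{(l+1)}+\cH\theta^{(l)}\,\partial_x\theta^{(l+1)}
=-\kappa\Lambda^\gamma\theta^{(l+1)},\qquad
\theta^{(0)}=\theta^{(l+1)}|_{t=0}=\theta_0.
\end{equation}

Let $\cC'\supset\cC$ consist of all $\theta\in H^\infty$ of the form \eqref{rep}
with $M\ge0$ and $\int dM/s<\infty$. For such $\theta$ put
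\[
f(\xi)=\int e^{-s\xi}\,dM,\qquad
m_j=\int s^{-1-j}\,dM=\frac1{\Gamma(1+j)}\int_0^\infty\xi^jf(\xi)\,d\xi .
\]
Then
\begin{equation}\label{cauchy}
-(\theta+iu)(x)=\int\frac{dM}{s-ix}=\int_0^\infty f(\xi)e^{i\xi x}\,d\xi .
\end{equation}
Hence $m_j<\infty$ for all $j\ge0$, $\|\theta\|_\infty=m_0$, and
\begin{equation}\label{basic}
\begin{gathered}
|\partial_x^j(\theta+iu)|\le j!\,\min(m_j,m_0|x|^{-j}),\\
u\theta_x\le0,\qquad 0\le x\theta_x\le2(\theta(x)-\theta(0)).
\end{gathered}
\end{equation}
By \eqref{energy}, a solution in $\cC'$ stays smooth as long as $m_1$ is bounded.

We recall some facts from \cite[Chapters 2, 6, 7]{SSV}. A \emph{Stieltjes
function} on $(0,\infty)$ has the form $c_1/z+c_2+\int(p+z)^{-1}d\nu(p)$, with
$c_1,c_2\ge0$ and $\nu\ge0$ a measure on $(0,\infty)$. A \emph{complete
Bernstein function} is $z$ times a Stieltjes function. Both classes are convex
cones closed under pointwise limits. If $\Phi\not\equiv0$ is complete Bernstein,
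then $B\mapsto B\circ\Phi$ maps each class into itself.

\begin{lem}\label{Linv}
If $\theta_0\in\cC$, then $\theta(t)\in\cC'$ for $t<T_*$, and
\begin{equation}\label{duhamel}
0\le-\theta(t)\le-e^{-\kappa t\Lambda^\gamma}\theta_0.
\end{equation}
In particular $m_0\le\|\theta_0\|_\infty$ and
$\pi\int dM\le\|\theta_0\|_{L^1}$.
\end{lem}

\begin{proof}
An even function $\theta\in H^\infty$ lies in $\cC'$ if and only if
$-\theta(\sqrt z)$ is a Stieltjes function. These functions are monotone, so the
property passes to $L^2$ limits that belong to $H^\infty$. It is therefore
enough to show that \eqref{picard} maps $\cC'$-valued functions to
$\cC'$-valued functions. The linear problem \eqref{picard} is solved by the
Trotter product of its transport and dissipation steps, so we treat these
separately.

The operator $e^{-h\Lambda}$ translates $M$ to the right by $h$. By
subordination, $e^{-t\Lambda^\gamma}$ is an average of the operators
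$e^{-h\Lambda}$. Thus it preserves $\cC'$.

For the transport step, let $u$ be the velocity of a $\cC'$-valued function, and
put $z=x^2$. The characteristics solve $\dot z=-2V(z,t)$, where
\[
V(z,t)=\int\frac{z}{s^2+z}\,dM
\]
is complete Bernstein in $z$. The backward flow map is a pointwise limit of
compositions of the maps $z\mapsto z+2hV(z,t_i)$ with $h>0$. So it is complete
Bernstein, and composing with it preserves Stieltjes functions.

Finally, \eqref{duhamel} follows from Duhamel's formula and $u\theta_x\le0$.
\end{proof}

Set $c_\gamma=\gamma/\Gamma(1-\gamma)$ and
\[
D^\gamma\chi(s)=c_\gamma\int_0^\infty\frac{\chi(s)-\chi(s+h)}{h^{1+\gamma}}\,dh,
\qquad
\partial^\gamma\chi(s)=c_\gamma\int_0^\infty\frac{\chi(s)-\chi(s-h)}{h^{1+\gamma}}\,dh.
\]

\begin{lem}\label{Lweak}
Let $\chi(s)$ be $s^{-j}$ with $j\ge1$, or $(s-\zeta)^{-j}$ with $j\in\mathbb N$
and $\zeta\in\mathbb C\setminus[0,\infty)$. Then
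\begin{equation}\label{weak}
\frac d{dt}\int\chi\,dM=\iint Q_\chi(s,\sigma)\,dM(s)\,dM(\sigma)
-\kappa\int D^\gamma\chi\,dM,
\end{equation}
where one may take either of the kernels
\begin{align}
Q_\chi&=\frac{\chi'(s)-\chi'(\sigma)}{4(s-\sigma)}
+\frac{\chi'(s)}{2(s+\sigma)}-\frac{\chi(s)}{(s+\sigma)^2},\label{Q1}\\
Q_\chi&=\frac{s\chi'(s)-\sigma\chi'(\sigma)}{2(s^2-\sigma^2)}
-\frac{\chi(s)}{(s+\sigma)^2}.\label{Q2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{cauchy}, equation \eqref{eq} reads
\[
f_t(\xi)=\frac\xi4\int_0^\xi f(\xi')f(\xi-\xi')\,d\xi'
-\frac12\int_0^\infty(\xi+2\xi')f(\xi')f(\xi+\xi')\,d\xi'-\kappa\xi^\gamma f(\xi).
\]
Inserting $f=\int e^{-s\xi}dM$ gives \eqref{weak} and \eqref{Q1} for
$\chi=e^{-s\xi}$. Integration in $\xi$ gives $\chi=s^{-j}$, and also
$\chi=(s-\zeta)^{-j}$ for $\operatorname{Re}\zeta<0$. The other values of
$\zeta$ follow by analytic continuation of the time-integrated identity. The
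kernels \eqref{Q1} and \eqref{Q2} have the same symmetric part.
\end{proof}

For $\chi=s^{-2}$ the symmetric part of $Q_\chi$ is
$s^{-2}\sigma^{-2}\bigl(\frac12+\frac{s\sigma}{(s+\sigma)^2}\bigr)$. Therefore
\begin{equation}\label{m1}
\tfrac12m_1^2\le\dot m_1+\kappa\,\Gamma(2+\gamma)\,m_{1+\gamma}\le\tfrac34m_1^2 .
\end{equation}
In particular, if $\kappa=0$ and $\theta_0\neq0$, then $T_*\le2/m_1(0)$.

\begin{lem}\label{Lgap}
Let $\theta_0\in\cC$ and $T<T_*$. There is $s_1>0$ such that $M(t)$ is supported
in $[2s_1,\infty)$ for all $t\le T$. Thus $\cC$ is invariant.
\end{lem}

\begin{proof}
By \eqref{Q2} with $\chi=s^{-2i-2}$,
\[
\dot m_{2i+1}\le(i+1)\sum_{l=0}^im_{2l+1}m_{2(i-l)+1}.
\]
Hence $S_N(r,t)=\sum_{i\le N}m_{2i+1}r^{2i+1}$ satisfies
$\partial_tS_N\le S_N\partial_rS_N$ for $r\ge0$. So $S_N$ does not increase along
the curves $\dot r=-S_N$. Let $\bar m=\sup_{t\le T}m_1$, and suppose that
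$M(t_0)$ is supported in $[s_0,\infty)$. Then
$S_N(s_0/2,t_0)\le\frac23\bar ms_0$. The curve starting at $s_0/2$ therefore
stays above $s_0/3$ for a time $1/(4\bar m)$. During this time $S_N(s_0/3,t)$ is
bounded independently of $N$, so $M(t)$ is supported in $[s_0/3,\infty)$.
Finitely many such steps cover $[0,T]$.
\end{proof}

\section{The one-sided estimate}

Let $w=\Lambda\theta$. We first record the identity
\begin{equation}\label{riccati}
w_t+uw_x+\kappa\Lambda^\gamma w=\tfrac12\theta_x^2-\tfrac12w^2-I,\qquad
I=\iint\frac{dM(s)\,dM(\sigma)}{(s-ix)(\sigma+ix)(s+\sigma)^2}.
\end{equation}
This is the identity of \cite[Section 3]{SV}, written in terms of $M$. To check
it, put $p=s-ix$ and $q=\sigma-ix$, so that $s+\sigma=p+\bar q$ and
$\Psi:=-w+i\theta_x=\int p^{-2}dM$. By \eqref{Q1}, the quadratic part of $\Psi_t$
has kernel
\[
\frac1{p^3q}+\frac1{2p^2q^2}-\frac1{p^3(p+\bar q)}-\frac1{p^2(p+\bar q)^2}
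\]
up to symmetrization, while $u\Psi_x$ has kernel $-p^{-3}(q^{-1}-\bar q^{-1})$.
Their sum is $\frac12p^{-2}q^{-2}+(p\bar q)^{-1}(p+\bar q)^{-2}$. Taking real
parts gives \eqref{riccati}.

For general data the term $\frac12\theta_x^2$ obstructs a maximum principle. On
the cone it is dominated by $I$ wherever $w\ge0$.

\begin{lem}\label{LI}
If $\theta\in\cC$ and $x>0$, then $\theta_x+\frac12w\le\sqrt{2I}$.
\end{lem}

\begin{proof}
The kernel $(s+\sigma)^{-2}=\int_0^\infty\xi e^{-(s+\sigma)\xi}d\xi$ is positive
definite. Apply the Cauchy--Schwarz inequality to the measure $dM/(s-ix)$ and
the unit mass at $x$. Since $\sqrt2|z|\ge\operatorname{Re}z+\operatorname{Im}z$,
we get
\[
\sqrt{2I}\ge2\sqrt2\,x\left|\int\frac{(s+ix)\,dM}{(s^2+x^2)(s+x)^2}\right|
\ge\int\frac{2x\,dM}{(s^2+x^2)(s+x)} .
\]
On the other hand
\[
\theta_x+\frac w2=\int\frac{4sx+x^2-s^2}{2(s^2+x^2)^2}\,dM .
\]
The lemma follows from
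$4x(s^2+x^2)-(s+x)(4sx+x^2-s^2)=(s-x)^2(s+3x)\ge0$.
\end{proof}

\begin{proof}[Proof of \eqref{oleinik}]
The function $w$ is even, vanishes at infinity, and $w(0)\le0$. So a positive
maximum is attained at some $x>0$. At this point $\Lambda^\gamma w\ge0$, and
$0\le\theta_x\le\sqrt{2I}$ by Lemma \ref{LI}. Thus \eqref{riccati} gives
$\frac d{dt}\max w\le-\frac12(\max w)^2$. This proves \eqref{oleinik}, and also
\begin{equation}\label{ole2}
\Lambda\theta(x,t)\le\max\Lambda\theta_0 .\qedhere
\end{equation}
\end{proof}

\section{The H\"older estimate}

For a function or measure $n$ on $(0,\infty)$ define
\[
b[n](s)=\operatorname{PV}\!\int_0^\infty\frac{s\,n(\sigma)}{\sigma^2-s^2}\,d\sigma,
\qquad k[n](s)=\int_0^\infty\frac{n(\sigma)}{(s+\sigma)^2}\,d\sigma,\qquad
G[n]=b[n]'-k[n].
\]
Off the diagonal, $G$ has the positive kernel $2s\sigma/(s^2-\sigma^2)^2$. For
$0<|\beta|<1$,
\begin{equation}\label{powers}
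\begin{gathered}
b[s^\beta]=\frac\pi2\tan\frac{\pi\beta}2\;s^\beta,\qquad
k[s^\beta]=\frac{\pi\beta}{\sin\pi\beta}\;s^{\beta-1},\\
G[s^\beta]=-\frac{\pi\beta}2\cot\frac{\pi\beta}2\;s^{\beta-1}.
\end{gathered}
\end{equation}

We explain the plan first. If $M$ has a smooth density $n$, then \eqref{weak}
says that
\[
n_t=b[n]n'+G[n]n-\kappa\partial^\gamma n .
\]
For $\kappa=0$ the function $\sqrt s$ is a steady state. It cannot be used
directly as a barrier, because the kernel of $b$ is negative for $\sigma<s$. We
compensate by subtracting part of the mass at smaller scales. Put
\[
P(s)=\int_0^sn,\qquad Z=n-\frac P{4s}.
\]
The equation for $n$ gives
$Z_t=N[n]-\kappa\bigl(\partial^\gamma n-\frac1{4s}\partial^\gamma P\bigr)$, where
\[
N[n]=b[n]\Bigl(n'-\frac n{4s}\Bigr)+G[n]\,n+\frac1{4s}\int_0^sk[n]\,n .
\]
We estimate both terms at a point of contact with a barrier, and then justify
the argument by mollification. The endpoint $\gamma=1/2$ needs barriers with a
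slightly larger exponent, so we fix
\[
a=\tfrac12+\eps,\qquad 0\le\eps\le\tfrac1{100},\qquad
\bar Z(s)=\Bigl(1-\frac1{4(1+a)}\Bigr)s^a .
\]
This is the function $Z$ associated with $n=s^a$. Note that
$\frac56s^a\le\bar Z\le s^a$.

\subsection{The contact inequalities}

\begin{lem}\label{Ltouch}
Let $n\ge0$ be bounded and vanish near $0$, and let
$\lambda=\int_0^\infty n\,ds/s<\infty$. If $Z\le\bar Z$ on $(0,\infty)$, then
$n\le s^a$. If in addition $n$ is smooth near $1$ and $Z(1)=\bar Z(1)$, then
$0\le n'(1)\le1$ and
\[
N[n](1)\le C\eps-\frac1{24\lambda},
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
\emph{Step 1: the deficit.} Put $\delta=s^a-n$ and
$d(s)=s^{-1/4}\int_0^s\delta$. Then $d(0+)=0$ and $s^{1/4}d'=\bar Z-Z\ge0$.
Hence $d\ge0$ and $\delta=(s^{1/4}d)'\ge0$, which is the first claim. Since
$n\ge0$, we also have $d\le\frac23s^{5/4}$ on $(0,1]$. Define
\[
D=d(1)=\int_0^1d'\,ds,\qquad E=\int_0^1s^{5/4}d'\,ds,\qquad
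F=\int_0^1s^{-1/4}d'\,ds .
\]
Then
\begin{equation}\label{DE}
0\le E\le D\le\tfrac23,\qquad D^2=2\int_0^1d\,d'\,ds\le\tfrac43E .
\end{equation}
Contact at $s=1$ gives $d'(1)=d''(1)=0$. We write
\[
n=s^a-\tfrac D4s^{-3/4}-\omega,\qquad
\omega=\bigl(s^{1/4}(d-D)\bigr)'.
\]
Then $\omega(1)=\omega'(1)=0$, and $\omega\ge0$ on $(1,\infty)$. In particular
\[
n(1)=1-\tfrac D4,\qquad n'(1)=a+\tfrac{3D}{16},\qquad
n'(1)-\tfrac14n(1)=a-\tfrac14+\tfrac D4 .
\]

\emph{Step 2: the first two terms of $N$.} By \eqref{powers}, at $s=1$ we have
\begin{align*}
b[n]&=\tfrac\pi2+\tfrac\pi8(\sqrt2+1)D-b[\omega]+O(\eps),\\
G[n]&=-\tfrac\pi4+\tfrac{3\pi}{32}(\sqrt2-1)D-G[\omega]+O(\eps).
\end{align*}
Therefore
\begin{equation}\label{first}
b[n]\bigl(n'-\tfrac n4\bigr)+G[n]n
=-\frac\pi8+\frac{\pi(1+\sqrt2)}8D+\frac{\pi(7+\sqrt2)}{128}D^2
-\int_0^\infty W\omega+O(\eps),
\end{equation}
where
\[
W(\sigma)=\frac{a-\frac14+\frac D4}{\sigma^2-1}
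+\Bigl(2-\frac D2\Bigr)\frac{\sigma}{(\sigma^2-1)^2}.
\]
The integral converges absolutely, since $\omega$ has a double zero at $1$.

We have $2a-\frac12+\frac D2\le0.52\,(2-\frac D2)$. So for $0<\sigma<1$,
\begin{align*}
W'(\sigma)&=\Bigl(2-\frac D2\Bigr)\frac{1+3\sigma^2}{(1-\sigma^2)^3}
-\frac{(2a-\frac12+\frac D2)\sigma}{(1-\sigma^2)^2}\\
&\ge\Bigl(2-\frac D2\Bigr)\frac{1+4\sigma^2-0.52\sigma}{(1-\sigma^2)^2}
\ge0.98\Bigl(2-\frac D2\Bigr).
\end{align*}
Integrating by parts, and using $d-D=O(|\sigma-1|^3)$, we get
\begin{equation}\label{inner}
\int_0^1W\omega=\int_0^1W'\sigma^{1/4}(D-d)\,d\sigma
\ge0.784\Bigl(2-\frac D2\Bigr)E .
\end{equation}

For $\sigma>1$ we have $W\ge\frac14(\sigma-1)^{-2}$ and
$\omega\ge\max(0,\frac56\sqrt\sigma-n)$. Choose $r>0$ with
$\sqrt{1+r}/r=1/(2\lambda)$. Then
\begin{equation}\label{outer}
\int_1^\infty W\omega\ge\frac14\int_{1+r}^\infty
\frac{\frac56\sqrt\sigma-n}{(\sigma-1)^2}\,d\sigma
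\ge\frac14\Bigl(\frac56\,\frac{\sqrt{1+r}}r-\frac{1+r}{r^2}\lambda\Bigr)
=\frac1{24\lambda}.
\end{equation}

\emph{Step 3: the last term of $N$.} Write
\[
\int_0^1k[n]n=\int_0^1k[s^a]s^a-\int_0^1k[s^a]\delta-\int_0^1k[\delta]n .
\]
The first integral is $\frac\pi2+O(\eps)$. Since $0\le\delta\le1$ on $(0,1)$,
the second is
\[
\frac\pi2\int_0^1s^{-1/2}(s^{1/4}d)'\,ds+O(\eps)=\frac\pi2(2F-D)+O(\eps).
\]
For the third, $\int_0^1n=\frac1{1+a}-D$, and for $s\le1$
\begin{align*}
k[\delta](s)\ge k[\delta](1)
&=\int_0^\infty\frac{2\tau^{1/4}d(\tau)}{(1+\tau)^3}\,d\tau\\
&\ge\int_0^1d'(\sigma)\int_\sigma^\infty\frac{2\tau^{1/4}}{(1+\tau)^3}\,d\tau\,d\sigma
\ge\frac{3\sqrt2\,\pi}{16}D-\frac85E .
\end{align*}
Thus
\begin{equation}\label{third}
\frac14\int_0^1k[n]n\le\frac\pi8-\frac\pi8(2F-D)
-\frac14\Bigl(\frac23-D\Bigr)\Bigl(\frac{3\sqrt2\,\pi}{16}D-\frac85E\Bigr)+O(\eps).
\end{equation}

\emph{Step 4: conclusion.} Combine \eqref{first}--\eqref{third}. The constant
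terms cancel. The coefficients of $D$, $D^2$ and $E$ are, respectively,
\begin{gather*}
\frac{\pi(2+\sqrt2)}8-\frac{\sqrt2\,\pi}{32}<1.202,\qquad
\frac{\pi(7+\sqrt2)}{128}+\frac{3\sqrt2\,\pi}{64}<0.42,\\
\frac25\Bigl(\frac23-D\Bigr)-0.784\Bigl(2-\frac D2\Bigr)<-1.3,
\end{gather*}
and the coefficient of $F$ is $-\pi/4<-0.785$. By \eqref{DE},
$0.42D^2\le0.56E$. Hence
\[
N[n](1)\le C\eps-\frac1{24\lambda}
+\int_0^1\bigl(1.202-0.785\,s^{-1/4}-0.74\,s^{5/4}\bigr)d'(s)\,ds .
\]
By the arithmetic--geometric mean inequality,
\[
5\cdot0.157\,s^{-1/4}+0.74\,s^{5/4}\ge6\,(0.157^5\cdot0.74)^{1/6}>1.202,
\]
because $0.157^5\cdot0.74>7\cdot10^{-5}>(1.202/6)^6$. Since $d'\ge0$, the last
integral is non-positive.
\end{proof}

\begin{lem}\label{Ldiss}
Let $n$ be as in Lemma \ref{Ltouch}, extended by zero to $\bR$. Suppose that
$Z\le\bar Z$, with equality at $s=1$. Then
\[
\partial^\gamma n(1)-\tfrac14\partial^\gamma P(1)\ge\bar Z(1)/\Gamma(1-\gamma).
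\]
\end{lem}

\begin{proof}
Let $Y(r)=n(r)-P(r)/4$. We must bound $\partial^\gamma Y(1)$ from below. We have
$Y(1)=\bar Z(1)$, and $Y=0$ for $r\le0$. For $0<r<1$, using
$P(r)\le r^{1+a}/(1+a)$,
\[
Y(r)=Z(r)+\frac{P(r)}4\Bigl(\frac1r-1\Bigr)
\le r^a-\frac{r^{1+a}}{4(1+a)}\le\bar Z(1),
\]
since the middle expression increases on $(0,1)$. Hence
$\partial^\gamma Y(1)\ge c_\gamma\bar Z(1)\int_1^\infty h^{-1-\gamma}dh$.
\end{proof}

\subsection{Mollification}

Fix $0\ne\theta_0\in\cC$ and $T<T_*$, and let $s_1$ be given by Lemma
\ref{Lgap}. In this subsection the constants in $O(\cdot)$ may depend on
$\theta_0,\kappa,\gamma,s_1$, but not on $s$, $t\le T$, or the small parameter
$\eta$. Let $p_\eta(s)=\eta/(\pi(s^2+\eta^2))$. For a measure $\nu$ on
$(0,\infty)$ put
\[
\nu_\eta(s)=\int\bigl(p_\eta(s-\sigma)+p_\eta(s+\sigma)\bigr)\,d\nu(\sigma).
\]
We apply the preceding lemmas to $n=M_\eta\mathbf 1_{[s_1,\infty)}$, and set
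\[
K_a(t)=\sup_{s>0}\frac{Z(s,t)}{\bar Z(s)} .
\]
The supremum is positive and attained, and $K_a$ is Lipschitz in $t$ for fixed
$\eta$. By Lemma \ref{Ltouch}, $n\le K_as^a$.

\begin{prop}\label{PK}
Let $\eta$ be small. For almost every $t\le T$ with $K_a(t)>\sqrt\eta$, and
every maximizing point $s$,
\begin{equation}\label{Kode}
K_a'\le C\eps K_a^2s^{a-1}-\frac{K_a^3s^{2a-1}}{24\mu}
-\frac{\kappa K_as^{-\gamma}}{\Gamma(1-\gamma)}+O(\sqrt\eta)(1+K_a).
\end{equation}
Here $C$ is an absolute constant and $\mu=\|\theta_0\|_\infty+O(\sqrt\eta)$.
\end{prop}

\begin{proof}
Take $\chi(\sigma)=\zeta/(\sigma^2-\zeta^2)$ with $\operatorname{Im}\zeta>0$, and
let $U(\zeta)=\int\chi\,dM$. The first term of \eqref{Q2} integrates to $UU'$,
so
\[
U_t=UU'-\int\chi\,k[M]\,dM-\kappa\int D^\gamma\chi\,dM .
\]
Moreover $U(s+i\eta)=b[M_\eta](s)+\frac{i\pi}2M_\eta(s)$. Taking imaginary
parts, we find for $s\ge0$
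\begin{equation}\label{moll}
\partial_tM_\eta=\bigl(b[M_\eta]M_\eta\bigr)'-(k[M]M)_\eta
-\kappa\,\partial^\gamma(p_\eta*M)+O(\eta).
\end{equation}
The $O(\eta)$ is the action of $D^\gamma$ on the reflected kernel
$p_\eta(s+\sigma)$. The singular quadratic term has produced no commutator. We
now replace $M$ and $M_\eta$ by $n$ in each term, using that $M$ is finite and
supported in $[2s_1,\infty)$.

(i) On $[0,\frac32s_1]$ we have $M_\eta=O(\eta)$. So $b[M_\eta]-b[n]$ and its
derivative are $O(\eta)$ for $s\ge\frac32s_1$. Also
$(b[M_\eta]M_\eta)(s_1)=O(\eta)$.

(ii) Let $\varphi$ be bounded on $\bR$ and Lipschitz on $[s_1,\infty)$. Then
$p_\eta*\varphi-\varphi=O(\sqrt\eta)$ on $[2s_1,\infty)$. We apply this to
$(s+|\tau|)^{-2}$ and to $|\tau|^{-1}$, both cut off to $|\tau|\ge s_1$. It gives
$k[n]=k[M]+O(\sqrt\eta)$ and $\int n\,ds/s\le\mu$.

(iii) The function $k[M]$ is Lipschitz on $[0,\infty)$, and
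$|y|p_\eta(y)\le\sqrt\eta\,(p_\eta(y)+1)$. Hence
$(k[M]M)_\eta=k[M]\,n+O(\sqrt\eta)(1+n)$ for $s\ge s_1$.

(iv) The difference $p_\eta*M-n$ is $O(\eta)$ in $L^1(\bR)\cap L^\infty(\bR)$,
and its derivative is $O(\eta)$ on $(s_1,\infty)$. So for $s\ge\frac32s_1$,
\[
\partial^\gamma(p_\eta*M)=\partial^\gamma n+O(\eta),\qquad
\int_{s_1}^s\partial^\gamma(p_\eta*M)=\partial^\gamma P+O(\eta).
\]

Insert (i)--(iv) into \eqref{moll} and into its integral over $(s_1,s)$. For
$s\ge\frac32s_1$ we obtain
\begin{equation}\label{Zeq}
Z_t=N[n]-\kappa\Bigl(\partial^\gamma n-\frac{\partial^\gamma P}{4s}\Bigr)
+O(\sqrt\eta)\Bigl(1+n+|n'|+\frac Ps\Bigr).
\end{equation}

Let $t$ be a point of differentiability of $K_a$ with $K_a>\sqrt\eta$, and let
$s$ be a maximizer. Then $s\ge\frac32s_1$ by (i), and $K_a'=Z_t(s)/\bar Z(s)$.
Apply Lemmas \ref{Ltouch} and \ref{Ldiss} to
$\sigma\mapsto n(s\sigma)/(K_as^a)$, for which $\lambda\le\mu/(K_as^a)$. At the
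point $s$ they give
\[
N[n]\le K_a^2s^{2a-1}\Bigl(C\eps-\frac{K_as^a}{24\mu}\Bigr),\qquad
\partial^\gamma n-\frac{\partial^\gamma P}{4s}
\ge\frac{K_a\bar Z(s)\,s^{-\gamma}}{\Gamma(1-\gamma)} .
\]
They also show that the error in \eqref{Zeq} is $O(\sqrt\eta)(1+K_a)s^a$.
Dividing by $\bar Z(s)$ gives \eqref{Kode}.
\end{proof}

\begin{proof}[Proof of \eqref{holder}]
Take $\eps=0$. While $K=K_{1/2}>\sqrt\eta$, inequality \eqref{Kode} gives
\[
(K^{-2})'\ge\frac1{12\mu}-O(\sqrt\eta)(K^{-3}+K^{-2}).
\]
Hence, whatever the size of $K(0)$, and uniformly on compact subsets of $(0,T]$,
\begin{equation}\label{Khalf}
\limsup_{\eta\to0}K_{1/2}(t)\le K_*(t):=\bigl(12\|\theta_0\|_\infty/t\bigr)^{1/2}.
\end{equation}
Since $n\le K_{1/2}\sqrt s$ and $n\,ds\rightharpoonup dM$, we conclude that
\begin{equation}\label{Mhalf}
dM\le K_*(t)\sqrt s\,ds .
\end{equation}
For $x>0$ this implies
\begin{equation}\label{pointwise}
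\begin{gathered}
0\le\theta_x\le K_*\int_0^\infty\frac{2xs^{3/2}}{(s^2+x^2)^2}\,ds
=\frac{\pi K_*}{2\sqrt{2x}},\\
|u|\le K_*\int_0^\infty\frac{x\sqrt s}{s^2+x^2}\,ds=\pi K_*\sqrt{x/2}.
\end{gathered}
\end{equation}
As $\theta$ is even, the first bound gives \eqref{holder}.
\end{proof}

\section{The dissipative case}

In this section $\kappa>0$, and we prove Theorem \ref{T1}. At $\gamma=1/2$ the
estimate \eqref{Mhalf} is only critical, so we first improve it.

\begin{lem}\label{Lsub}
Let $1/2\le\gamma<1$, $0\ne\theta_0\in\cC$ and $0<t_0<T_*$. There are
$a\in(1-\gamma,1)$ and $K<\infty$ such that $dM\le Ks^a\,ds$ for all
$t\in[t_0,T_*)$.
\end{lem}

\begin{proof}
For $\gamma>1/2$ this is \eqref{Mhalf}. Let $\gamma=1/2$ and $t_0<T<T_*$. By
\eqref{Khalf}, $K_{1/2}\le K_0:=K_*(t_0)+1$ on $[t_0,T]$ for small $\eta$. At a
maximizing point for $K_a$,
\[
\tfrac56K_as^a\le Z(s)\le n(s)\le K_0\sqrt s .
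\]
So the first term on the right of \eqref{Kode} is at most
$\frac65C\eps K_0K_as^{-1/2}$. Fix $\eps>0$, depending only on $\kappa$ and
$K_0$, so small that this is absorbed by the third term. Then
$K_a'\le O(\sqrt\eta)(1+K_a)$ whenever $K_a>\sqrt\eta$.

Let $2s_2$ be the least point of the support of $M(t_0)$. At time $t_0$ we have
$n=O(\eta)$ on $(0,s_2]$, so $K_a(t_0)\le\frac65K_0s_2^{-\eps}+O(\eta)$. Letting
$\eta\to0$ gives the claim on $[t_0,T]$ with $K=\frac65K_0s_2^{-\eps}$. Neither
$\eps$ nor $K$ depends on $T$.
\end{proof}

\subsection{Global regularity on the cone}
By Lemma \ref{Lsub}, for $t\ge t_0$ and every $r>0$,
\[
m_1\le\frac K{1-a}\,r^{a-1}+r^\gamma m_{1+\gamma}.
\]
Choose $r$ so that the first term equals $m_1/2$. Then
$m_{1+\gamma}\ge c\,m_1^{1+\gamma/(1-a)}$, and \eqref{m1} gives
\[
\dot m_1\le\tfrac34m_1^2-c\kappa\,m_1^{1+\gamma/(1-a)} .
\]
Since $\gamma>1-a$, the last exponent exceeds $2$. So $m_1$ is bounded on
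$[0,T_*)$, and $T_*=\infty$.

\subsection{Perturbations}
We first show that these solutions decay. By \eqref{duhamel}, $m_0\to0$ as
$t\to\infty$. H\"older's inequality gives
$m_{1+\gamma}\ge m_1^{1+\gamma}m_0^{-\gamma}$. Since $m_1$ is bounded,
\eqref{m1} yields $\dot m_1\le-m_1^{1+\gamma}$ for large $t$. Thus
$m_1=O(t^{-1/\gamma})$, which is integrable. By \eqref{energy} every Sobolev
norm is bounded, and hence so is every $m_j$. Interpolation now gives
$m_2+m_3=O(m_1^\vartheta)$ for every $\vartheta<1$. Therefore
$g=m_1+m_2+m_3$ belongs to $L^1(0,\infty)$.

Let $\theta+\phi$ be another $H^2$ solution, with no symmetry assumed. Then
\[
\phi_t+u\phi_x+\theta_x\cH\phi+\phi_x\cH\phi=-\kappa\Lambda^\gamma\phi .
\]
In the $H^2$ energy estimate the linear terms are bounded by
$Cg\|\phi\|_{H^2}^2$, by \eqref{basic}. The cubic terms satisfy
\begin{gather*}
\Bigl|\int\phi\,\phi_x\cH\phi\Bigr|=\frac12\Bigl|\int\phi^2\Lambda\phi\Bigr|
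\le C\|\phi\|_\infty\|\phi\|_{\dot H^{1/2}}^2,\\
\Bigl|\int\phi_{xx}(\phi_x\cH\phi)_{xx}\Bigr|\le C\|\phi\|_{H^2}\|\phi_{xx}\|_2^2 .
\end{gather*}
Consequently
\[
\frac d{dt}\|\phi\|_{H^2}^2+
\bigl(2\kappa-C\|\phi\|_{H^2}\bigr)\|\Lambda^{\gamma/2}\phi\|_{H^2}^2
\le Cg\|\phi\|_{H^2}^2 .
\]
If $\|\phi(0)\|_{H^2}$ is small enough, it follows that $\|\phi\|_{H^2}$ stays
small for all time. This completes the proof of Theorem \ref{T1}(1).

\subsection{Blow-up below one half}
Here we follow \cite{LR08}. Scaling turns a large amplitude into a small
viscosity, so we fix $\theta_0$ and take $\kappa$ small. Let
$\beta=\frac12-\gamma>0$, and put
\[
v=\theta-\theta(0,t),\qquad J=\int_0^\infty\frac{v}{x^{1+\beta}}\,dx,\qquad
R=\int_0^\infty\frac{v^2}{x^{2+\beta}}\,dx .
\]
We use the inequality of \cite{CCF} in the form \cite[Lemma 2.4]{LR20}. It
states that
\[
-\int_0^\infty u\,\theta_x\,x^{-1-\beta}\,dx\ge c_\beta R
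\]
for even $C^1$ functions $\theta$ that are monotone on $(0,\infty)$ with
$\theta_x\in L^1\cap L^\infty$.

Now $J$ is a constant multiple of $m_\beta$. By \eqref{weak}, the dissipation
contributes to $\dot J$ a multiple of $\kappa m_{1/2}$, that is, of
$\kappa\int_0^\infty vx^{-3/2}dx$. By Cauchy--Schwarz on $(0,1)$, this integral
is at most $CR^{1/2}+2\|\theta_0\|_\infty$. Hence
\[
\dot J\ge\tfrac12c_\beta R-C\kappa^2-C\kappa\|\theta_0\|_\infty .
\]
For any $r>0$ we also have
$J\le C_rR^{1/2}+\|\theta_0\|_\infty r^{-\beta}/\beta$. Fix $r$ so that the last
term is at most $J(0)/2$. Then $R\ge cJ^2$ as long as $J\ge J(0)$. For small
$\kappa$ we get $\dot J\ge c'J^2$, so $T_*<\infty$. This proves Theorem
\ref{T1}(2).

\section{The inviscid case}

The following uniqueness statement does not use the cone.

\begin{prop}\label{Puniq}
Let $\theta_0\in L^2\cap C^{1/4}$ be even and strictly increasing on
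$[0,\infty)$. There is at most one admissible solution with datum $\theta_0$.
\end{prop}

\begin{proof}
Let $\theta_1,\theta_2$ be admissible, with a common constant $L$. The
velocities $u_i$ are continuous, bounded on finite time intervals, and vanish at
$x=0$. They satisfy
\begin{equation}\label{osl}
u_i(x,t)-u_i(y,t)\le L(x-y)\qquad\text{for }y<x .
\end{equation}
So their trajectories are unique forward in time, and a trajectory that reaches
$0$ stays there.

For $h\in(\theta_0(0),0)$, let $X_i(h,t)\ge0$ be the trajectory of $u_i$ starting
at the positive point where $\theta_0=h$. Every point $x>0$ lies at time $t$ on
such a trajectory, and $\theta_i=h$ along it while it is positive. The flow
preserves order. Hence, for $x>0$, we have $\theta_i(x,t)<h$ if and only if
$x<X_i(h,t)$. The difference $\phi=\theta_1-\theta_2$ is therefore
\[
\phi(x,t)=-\int\bigl(\mathbf 1_{\{x<X_1(h,t)\}}-\mathbf 1_{\{x<X_2(h,t)\}}\bigr)\,dh .
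\]
Since $\phi$ is even and $u_1-u_2=\cH\phi$, it follows that
\begin{equation}\label{sign}
\int\!\!\int_{X_2}^{X_1}(u_1-u_2)\,dx\,dh=-\int_0^\infty\phi\,\cH\phi\,dx
=-\frac1\pi\int_0^\infty\!\!\int_0^\infty\frac{\phi(x)\phi(y)}{x+y}\,dx\,dy\le0 .
\end{equation}

If $X_2<x<X_1$, then \eqref{osl}, applied once to each velocity, gives
\[
u_1(X_1)-u_2(X_2)\le(u_1-u_2)(x)+L(X_1-X_2).
\]
Integrating in $x$, we get
\[
(X_1-X_2)\bigl(u_1(X_1)-u_2(X_2)\bigr)
\le\int_{X_2}^{X_1}(u_1-u_2)\,dx+L(X_1-X_2)^2 .
\]
This inequality is symmetric in the two indices, so it also holds when
$X_1\le X_2$. Now integrate in $h$, noting that $X_1-X_2$ is bounded, and use
\eqref{sign}:
\[
\frac d{dt}\int(X_1-X_2)^2\,dh\le2L\int(X_1-X_2)^2\,dh .
\]
Thus $X_1=X_2$, and $\theta_1=\theta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\gamma\in[1/2,1)$, and let $\theta^\kappa$ be the global solutions of
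Theorem \ref{T1}, with $0<\kappa\le1$. By \eqref{m1}, $m_1\le2m_1(0)$ for
$t\le t_0:=2/(3m_1(0))$. Together with \eqref{holder} and Lemma \ref{Linv}, this
bounds $\theta^\kappa$ in $L^1\cap C^{1/2}$, uniformly in $\kappa$ and $t\ge0$.
Also $|\theta^\kappa|\le C/|x|$, by \eqref{rep}.

By \eqref{basic}, all $x$-derivatives of $\theta^\kappa$ and $u^\kappa$ are
uniformly bounded on $\{|x|\ge r\}$ for each $r>0$. The same then holds for
$\Lambda^\gamma\theta^\kappa$ and $\partial_t\theta^\kappa$. So the family is
equicontinuous. Every sequence $\kappa\to0$ has a subsequence that converges
uniformly on $\bR\times[0,T]$ for all $T$. By interpolation it converges in
$C([0,T];L^2\cap C^{1/4})$, so the velocities converge uniformly as well.

The limit $\theta$ is $C^1$ and solves the inviscid equation for $x\ne0$. It
inherits \eqref{holder}, \eqref{oleinik} and \eqref{ole2}, so it is admissible.
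By Proposition \ref{Puniq} it does not depend on the subsequence or on $\gamma$.
Hence the whole family converges. The decay follows from
\[
\|\theta(t)\|_\infty^3\le C\|\theta(t)\|_{L^1}[\theta(t)]_{C^{1/2}}^2
\le C\|\theta_0\|_{L^1}\|\theta_0\|_\infty/t .
\]

For the last claim, let $x>0$ and write
\[
\theta(x,T)-\theta_0(x)=\int_0^T|u|\,\theta_x\,dt .
\]
For $t\le t_0$ the integrand is $O(x)$. For $t\ge t_0$, by \eqref{pointwise} and
\eqref{basic}, it is bounded, and it is at most
$Cx^{-1/2}(\theta(x,t)-\theta(0,t))$. Suppose this quantity tends to $0$ with
$x$ for almost every $t$. Dominated convergence then gives
$\theta(0,T)=\theta_0(0)<0$ for all $T$, which contradicts the decay.
\end{proof}

\begin{rem}
The solution in Theorem \ref{T3} has $\theta_x\in L^1$ and a continuous
velocity, so it solves the equation in distributions across $x=0$ as well. It
agrees with the classical solution up to the blow-up time, because the proof of
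Proposition \ref{Puniq} works on any time interval. The classical solution
conserves $\|\theta\|_\infty$. The later decay of this norm is thus an anomalous
dissipation, and it takes place at the cusp.
\end{rem}

\begin{rem}
Theorem \ref{T1} does not decide the range $1/2\le\gamma<1$ for arbitrary data.
The neighborhood we obtain around a point of $\cC$ depends on that point and on
$\kappa$ and $\gamma$. Also, the vanishing viscosity in \cite{SV} is a multiple
of $\partial_x^2$. The heat flow does not preserve $\cC$, and Theorem \ref{T3}
identifies the limit only for the fractional viscosities in \eqref{eq}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BLM} G. R. Baker, X. Li and A. C. Morlet, Analytic structure of two
1D-transport equations with nonlocal fluxes, Physica D 91 (1996), 349--375.

\bibitem{Bi} P. Biane, On the free convolution with a semi-circular
distribution, Indiana Univ. Math. J. 46 (1997), 705--718.

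\bibitem{CFP} J. A. Carrillo, L. C. F. Ferreira and J. C. Precioso, A
mass-transportation approach to a one dimensional fluid mechanics model with
nonlocal velocity, Adv. Math. 231 (2012), 306--327.

\bibitem{CC} A. Castro and D. C\'ordoba, Global existence, singularities and
ill-posedness for a nonlocal flux, Adv. Math. 219 (2008), 1916--1936.

\bibitem{CCF} A. C\'ordoba, D. C\'ordoba and M. A. Fontelos, Formation of
singularities for a transport equation with nonlocal velocity, Ann. of Math.
162 (2005), 1377--1389.

\bibitem{Do} T. Do, On a 1D transport equation with nonlocal velocity and
supercritical dissipation, J. Differential Equations 256 (2014), 3166--3178.

\bibitem{Dong} H. Dong, Well-posedness for a transport equation with nonlocal
velocity, J. Funct. Anal. 255 (2008), 3070--3097.

\bibitem{FM} L. C. F. Ferreira and V. V. C. Moitinho, Global smoothness for a 1D
supercritical transport model with nonlocal velocity, arXiv:1809.04373.

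\bibitem{HL} D. Huang and X. Li, Asymptotically self-similar finite-time blowups
of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model,
arXiv:2611.37084.

\bibitem{HQWW} D. Huang, X. Qin, X. Wang and D. Wei, Self-similar finite-time
blowups with smooth profiles of the generalized Constantin--Lax--Majda model,
arXiv:2305.05895.

\bibitem{K} A. Kiselev, Regularity and blow up for active scalars, Math. Model.
Nat. Phenom. 5 (2010), 225--255.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global well-posedness for
the critical 2D dissipative quasi-geostrophic equation, Invent. Math. 167
(2007), 445--453.

\bibitem{LR08} D. Li and J. Rodrigo, Blow-up of solutions for a 1D transport
equation with nonlocal velocity and supercritical dissipation, Adv. Math. 217
(2008), 2563--2568.

\bibitem{LR20} D. Li and J. Rodrigo, Remarks on a nonlocal transport,
arXiv:2002.11305.

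\bibitem{LSS} P. M. Lushnikov, D. A. Silantyev and M. Siegel, Collapse versus
blow-up and global existence in the generalized Constantin--Lax--Majda equation,
J. Nonlinear Sci. 31 (2021), art.~82.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, Bernstein Functions:
Theory and Applications, 2nd ed., De Gruyter, 2012.

\bibitem{SV} L. Silvestre and V. Vicol, On a transport equation with nonlocal
drift, Trans. Amer. Math. Soc. 368 (2016), 6159--6188.

\bibitem{W} Y. Wang et al., Discovery of unstable singularities,
arXiv:2509.14185.

\bibitem{Z} W. Zhang, Remarks on a multi-dimensional transport equation with
nonlocal velocity, arXiv:2610.04632.

\end{thebibliography}

\end{document}
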